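\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A martingale proof for SHE with H\"older coefficients]
{A martingale proof of spatial ergodicity and CLT for the stochastic heat
equation with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mueller and Pu on spatial ergodicity
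and Gaussian fluctuation for nonnegative solutions to
$\partial_tu=\frac12\partial_x^2u+u^\gamma\xi$, $\gamma\in(0,1)$. It rests on
one observation: a spatially stationary solution, conditioned on a
shift-invariant event, is again a solution. Association, comparison principles
and Malliavin calculus are not needed.
\end{abstract}

\section{Introduction}

Let $\gamma\in(0,1)$ and let $\xi$ be a space-time white noise. This note is
about the equation
\begin{align}\label{eq:SHE}
\begin{cases}
\partial_tu(t,x)=\frac12\partial_x^2u(t,x)+u(t,x)^\gamma\xi(t,x),
\quad t>0,\ x\in\R,\\
u(0)\equiv1.
\end{cases}
\end{align}
A nonnegative weak solution is an adapted field $u\ge0$ with paths in
$C(\R_+,C_{tem}(\R))$, defined on some filtered space carrying $\xi$, such that
\begin{align}\label{eq:mild}
u(t,x)=1+\int_{[0,t]\times\R}p_{t-s}(x-y)u(s,y)^\gamma\,\xi(\d s\,\d y).
\end{align}
Here $p$ is the heat kernel, the integral is that of Walsh \cite{Wal86}, and
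$C_{tem}(\R)$ is the usual space of tempered functions, recalled below.
Following \cite{MuP25}, we call the set of these solutions $\mathbf{U}_\gamma$.
We take the same existence and uniqueness results for granted as that paper
does.
\begin{itemize}
\item[(E)] $\mathbf{U}_\gamma$ is nonempty for every $\gamma\in(0,1)$; see
\cite{MP92,Shi94}.
\item[(U)] All members of $\mathbf{U}_\gamma$ have the same law if
$\gamma=\frac12$ (by duality for super-Brownian motion; see \cite{KS88} and
\cite[Section III.4]{Per02}) or if $\gamma\in(\frac34,1)$ (see
\cite[Theorems 1.2 and 1.3]{MP11}).
\end{itemize}

For Lipschitz diffusion coefficients, the central limit theorem (CLT) for
spatial averages is due to Huang, Nualart and Viitasaari \cite{HNV20}, and
spatial ergodicity to Chen et al.\ \cite{CKNP21}. Both papers use Malliavin
calculus. Li and Milesis \cite{LM26} have recently treated measurable
observables by localization, again for Lipschitz coefficients. Li and Pu
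\cite{LP23} obtained the CLT for \eqref{eq:SHE} with $\gamma=\frac12$ from
Laplace functionals. The general case is the main theorem of Mueller and Pu
\cite[Theorem 1.1]{MuP25}, which we prove anew.

\begin{theorem}[Mueller and Pu]\label{th:CLT}
For every $\gamma\in(0,1)$, some $u\in\mathbf{U}_\gamma$ has the two properties
below. If $\gamma=\frac12$ or $\gamma\in(\frac34,1)$, every
$u\in\mathbf{U}_\gamma$ has them.
\begin{enumerate}
\item The process $\{u(t,x)\}_{x\in\R}$ is stationary and ergodic for each
$t>0$.
\item For each $T>0$, as $N\to\infty$,
\begin{align*}
\left\{\frac1{\sqrt N}\int_0^N[u(t,x)-1]\,\d x\right\}_{t\in[0,T]}
\longrightarrow
\left\{\int_0^t\sqrt{\E[u(s,0)^{2\gamma}]}\,\d{\rm B}_s\right\}_{t\in[0,T]}
\end{align*}
in law in $C[0,T]$, where ${\rm B}$ is a standard Brownian motion.
\end{enumerate}
\end{theorem}

The proof in \cite{MuP25} goes through association. Solutions of approximating
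Lipschitz equations are associated by \cite[Theorem A.4]{CKNP23}, a result
based on the comparison principle and the Clark--Ocone formula, and association
survives in the limit. Covariance inequalities then give ergodicity. The CLT is
assembled from a tightness estimate, Newman's theorem \cite{New80} for
nonnegative linear combinations, and an analytic continuation that removes the
sign restriction.

We replace association by the following fact. Write
$(\theta_yu)(t,x)=u(t,x+y)$. A law on path space is \emph{stationary} if every
$\theta_y$ preserves it, and a Borel set $A$ of paths is \emph{invariant} if
$\theta_y^{-1}A=A$ for all $y\in\R$. A stationary law is \emph{ergodic} if it
gives each invariant set probability $0$ or $1$. Let $\cP$ be the set of laws
of members of $\mathbf{U}_\gamma$.

\begin{theorem}\label{th:cond}
Let $\P\in\cP$ be stationary, and let $A$ be an invariant set with $\P(A)>0$.
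Then $\P(\,\cdot\mid A)$ is stationary and belongs to $\cP$.
\end{theorem}

The reason is that the martingales attached to disjoint intervals are
orthogonal, so their spatial averages vanish. Under uniqueness in law,
Theorem \ref{th:cond} says that $\P(\,\cdot\mid A)=\P$, which is ergodicity.
Without uniqueness, any extreme stationary law in $\cP$ is ergodic. The CLT
then follows directly in $C[0,T]$: up to boundary terms, the spatial integral
is a continuous martingale, and the ergodic theorem gives the limit of its
quadratic variation.

Several of these ideas have precedents. Theorem \ref{th:cond} is a spatial
analogue of the classical fact that a stationary martingale difference sequence
remains one in its ergodic components; see, for example, \cite{Vol26}.
Selecting an ergodic solution by the Krein--Milman theorem is standard for
shifts in time, as in \cite{BFH20,HZZ22}. Spatial ergodicity has been deduced
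from uniqueness before, for instance by Garcia and Kurtz \cite{GK06}, but their
argument needs the solution to be a function of the noise. Martingale methods
for spatial fluctuations go back at least to Holley and Stroock \cite{HS79}.
We neither use nor reprove the other results of \cite{MuP25}, in particular the
association of $u$.

Section \ref{sec:cond} contains the proof of Theorem \ref{th:cond}, and
Section \ref{sec:CLT} that of Theorem \ref{th:CLT}. The only estimate needed is
a routine moment bound, which is proved in the Appendix.

Finally, some notation. We write $\|Y\|_k=(\E|Y|^k)^{1/k}$ and
$p_t(x)=(2\pi t)^{-1/2}\e^{-x^2/(2t)}$. The space $C_{tem}(\R)$ consists of the
continuous $f$ for which $|f|_\lambda=\sup_x\e^{-\lambda|x|}|f(x)|$ is finite
for every $\lambda>0$. Our path space is
\begin{align*}
\Omega=\{u\in C(\R_+,C_{tem}(\R)):\ u\ge0,\ u(0)\equiv1\},
\end{align*}
which is Polish for the seminorms $\sup_{t\le T}|u(t)|_\lambda$. The shifts
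$\theta_y$ act continuously on it. We use $u$ also for the coordinate process,
and set $\cF_t=\sigma\{u(s,x):s\le t,\,x\in\R\}$. Measures on $\Omega$ carry
the topology of weak convergence. Constants $C$ depend only on $\gamma$ and on
their subscripts.

\section{Conditioning on invariant events}\label{sec:cond}

For $\varphi\in C_c^\infty(\R)$, define continuous functions on $\Omega$ by
\begin{align*}
M_t(\varphi)&=\int_\R[u(t,x)-1]\varphi(x)\,\d x
-\frac12\int_0^t\!\int_\R u(s,x)\varphi''(x)\,\d x\,\d s,\\
Q_t(\varphi)&=\int_0^t\!\int_\R u(s,x)^{2\gamma}\varphi(x)^2\,\d x\,\d s.
\end{align*}
We use the standard formulation of \eqref{eq:SHE} as a martingale problem.
\begin{itemize}
\item[(M)] A law $\P$ on $\Omega$ lies in $\cP$ if and only if, for every
$\varphi\in C_c^\infty(\R)$, the process $M(\varphi)$ is a continuous local
$(\cF_t)$-martingale under $\P$ with quadratic variation $Q(\varphi)$.
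\end{itemize}
Indeed, by \cite[Theorem 2.1]{Shi94}, equation \eqref{eq:mild} is equivalent to
the identities
$M_t(\varphi)=\int_{[0,t]\times\R}\varphi u^\gamma\,\d\xi$. Given the
martingales, one recovers the noise from the associated martingale measure $M$
as $\d\xi=1_{\{u>0\}}u^{-\gamma}\,\d M+1_{\{u=0\}}\,\d\xi'$, with $\xi'$ an
independent white noise; see \cite{KS88} and \cite[Section III.4]{Per02}.

Let $\cZ$ be the family of all functions on $\Omega$ of one of the two forms
\begin{align}\label{eq:Z}
F\cdot[M_t(\varphi)-M_s(\varphi)],\qquad
F\cdot\big[(M_t(\varphi)-M_s(\varphi))^2-Q_t(\varphi)+Q_s(\varphi)\big],
\end{align}
where $0\le s<t$, $\varphi\in C_c^\infty(\R)$, and $F$ is bounded, continuous
and $\cF_s$-measurable. Every $Z\in\cZ$ is continuous. Also
$Z\circ\theta_y\in\cZ$, because composing with $\theta_y$ just replaces
$(\varphi,F)$ by $(\varphi(\cdot-y),F\circ\theta_y)$.

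By Lemma \ref{lem:moment}, the maximum of $u$ over any compact set has moments
of all orders, bounded uniformly over $\P\in\cP$. Hence so do
$\sup_{r\le t}|M_r(\varphi)|$, $Q_t(\varphi)$ and each $Z\in\cZ$. In
particular, the local martingales $M(\varphi)$ and $M(\varphi)^2-Q(\varphi)$
given by (M) are true martingales. Since the functions $F$ above generate
$\cF_s$ and are closed under products, the monotone class theorem turns (M)
into
\begin{align}\label{eq:char}
\P\in\cP\quad\Longleftrightarrow\quad
Z\in L^1(\P)\ \text{and}\ \E[Z]=0\ \text{for all }Z\in\cZ.
\end{align}

\begin{proof}[Proof of Theorem \ref{th:cond}]
The law $\P(\,\cdot\mid A)$ is stationary because $A$ is invariant. By
\eqref{eq:char}, it remains to show that $\E[Z1_A]=0$ for each $Z$ as in
\eqref{eq:Z}.

Choose $L>0$ so large that the functions $\varphi_j=\varphi(\cdot-jL)$,
$j\ge1$, have disjoint supports. Put $M^j=M(\varphi_j)$,
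$F_j=F\circ\theta_{jL}$ and $Z_j=Z\circ\theta_{jL}$. By It\^o's formula,
\begin{align*}
Z_j=\int_s^tG^j_r\,\d M^j_r,\qquad\text{with}\quad
G^j_r=F_j\quad\text{or}\quad G^j_r=2F_j\,(M^j_r-M^j_s),
\end{align*}
according to the form of $Z$. The moment bounds above make these integrals
square-integrable martingales. Polarizing (M), we get
\begin{align*}
\langle M^i,M^j\rangle_r
=\int_0^r\!\int_\R u(r',x)^{2\gamma}\varphi_i(x)\varphi_j(x)\,\d x\,\d r'=0
\qquad(i\ne j),
\end{align*}
so $Z_1,Z_2,\ldots$ are orthogonal in $L^2(\P)$. Since $\P$ is stationary and
$A$ is invariant, $\|Z_j\|_2=\|Z\|_2$ and $\E[Z_j1_A]=\E[Z1_A]$. Therefore
\begin{align*}
\big|\E[Z1_A]\big|=\bigg|\E\bigg[1_A\cdot\frac1n\sum_{j=1}^nZ_j\bigg]\bigg|
\le\bigg\|\frac1n\sum_{j=1}^nZ_j\bigg\|_2=\frac{\|Z\|_2}{\sqrt n}.
\end{align*}
Letting $n\to\infty$ finishes the proof.
\end{proof}

\section{Spatial ergodicity and CLT}\label{sec:CLT}

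We show that $\cP$ contains an ergodic law, and that assertions (1) and (2)
hold under every ergodic law in $\cP$. In view of (U), this proves all of
Theorem \ref{th:CLT}. The first lemma is needed only when uniqueness is not
available.

\begin{lemma}\label{lem:compact}
The set $\cP$ is nonempty, convex and compact, and each shift
$\P\mapsto\P\circ\theta_y^{-1}$ maps it into itself.
\end{lemma}

\begin{proof}
It is nonempty by (E). Convexity and stability under shifts are immediate from
\eqref{eq:char}. So is closedness: each $Z\in\cZ$ is continuous with
$\sup_{\P\in\cP}\E[Z^2]<\infty$, so the identity $\E[Z]=0$ passes to weak
limits.

By Prokhorov's theorem, it remains to check tightness. Let $\varepsilon>0$, and
let $H_{T,j}$ be the H\"older norms in Lemma \ref{lem:moment}. By that lemma
and Markov's inequality, there are constants $R_T$ such that the set
\begin{align*}
\{u\in\Omega:\ H_{T,j}\le R_T(1+j^2)\ \text{for all }T\in\N,\ j\in\Z\}
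\end{align*}
has probability at least $1-\varepsilon$ under every $\P\in\cP$. This set is
compact in $\Omega$. Indeed, the Arzel\`a--Ascoli theorem gives locally
uniformly convergent subsequences, and the quadratic growth bound upgrades
their convergence to convergence in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CLT}: spatial ergodicity]
Recall two facts about a nonempty compact convex subset of a Hausdorff locally
convex space \cite[Chapter V]{Con90}. Any commuting family of continuous affine
maps of the set into itself has a common fixed point (Markov--Kakutani), and
the set has an extreme point (Krein--Milman).

We apply them in the space of finite signed measures on $\Omega$. By Lemma
\ref{lem:compact} and the first fact, the set $\cP_{\rm st}$ of stationary laws
in $\cP$ is nonempty. It is compact and convex, so it has an extreme point
$\P$. Suppose that $A$ is invariant and $0<\P(A)<1$. Then
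\begin{align*}
\P=\P(A)\,\P(\,\cdot\mid A)+\P(A^c)\,\P(\,\cdot\mid A^c).
\end{align*}
The two conditional laws are distinct, and they lie in $\cP_{\rm st}$ by
Theorem \ref{th:cond}. This contradicts extremality, so $\P$ is ergodic. The
map $u\mapsto u(t,\cdot)$ commutes with the shifts, so assertion (1) holds
under any ergodic law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CLT}: CLT]
Let $\P\in\cP$ be ergodic and fix $T>0$. Take a smooth $\chi:\R\to[0,1]$ that
vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. For $N\ge1$, set
$\varphi_N(x)=\chi(x)\chi(N-x)$ and $D_N=[-1,0]\cup[N,N+1]$. Outside $D_N$ we
have $\varphi_N=1_{[0,N]}$ and $\varphi_N''=0$, while
$|\varphi_N''|\le\sup|\chi''|$ everywhere. Thus, with
$Y_N=1+\max_{[0,T]\times D_N}u$, the definitions of $M$ and $Q$ give, for
$t\le T$,
\begin{align}
\bigg|M_t(\varphi_N)-\int_0^N[u(t,x)-1]\,\d x\bigg|
&\le C_{T,\chi}\,Y_N,\label{eq:bdM}\\
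\bigg|Q_t(\varphi_N)-\int_0^N\!\int_0^tu(s,x)^{2\gamma}\,\d s\,\d x\bigg|
&\le2T\,Y_N^2.\label{eq:bdQ}
\end{align}
By Lemma \ref{lem:moment}, $\sup_N\E[Y_N^2]<\infty$. Hence, by \eqref{eq:bdM},
it suffices to prove (2) with the martingale $N^{-1/2}M(\varphi_N)$ on the
left-hand side.

The quadratic variation of this martingale is $q_N(t)=Q_t(\varphi_N)/N$. By
\eqref{eq:bdQ} and Birkhoff's ergodic theorem for the flow $(\theta_x)$,
applied to the integrable variable $\int_0^tu(s,0)^{2\gamma}\,\d s$,
\begin{align*}
q_N(t)\longrightarrow q(t):=\int_0^t\E[u(s,0)^{2\gamma}]\,\d s
\qquad\text{in probability, for each }t\le T.
\end{align*}
The functions $q_N$ are nondecreasing and $q$ is continuous, so
$\sup_{t\le T}|q_N(t)-q(t)|\to0$ in probability.

By the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY99}, there is a
Brownian motion ${\rm B}^N$, on an enlarged space if necessary, such that
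$N^{-1/2}M_t(\varphi_N)={\rm B}^N_{q_N(t)}$. The law of the modulus of
continuity of ${\rm B}^N$ on $[0,q(T)+1]$ does not depend on $N$. Consequently,
\begin{align*}
\sup_{t\le T}\big|{\rm B}^N_{q_N(t)}-{\rm B}^N_{q(t)}\big|\longrightarrow0
\qquad\text{in probability.}
\end{align*}
For every $N$, the process $\{{\rm B}^N_{q(t)}\}_{t\in[0,T]}$ is centered
Gaussian with covariance $q(s\wedge t)$, which is the law of the limit in (2).
This proves (2), and with it Theorem \ref{th:CLT}.
\end{proof}

\begin{remark}
(1) The proof gives ergodicity of the whole space-time field under spatial
shifts, not only of each time slice.

\smallskip
(2) Theorem \ref{th:CLT} applies to every $u\in\mathbf{U}_\gamma$ as soon as
uniqueness in law holds. The recent preprint of Li, Xiong and Yang \cite{LXY26}
supplies this for $\gamma=\frac34$. Nothing above depends on that result.
\end{remark}

\appendix
\section{}

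The following bound is of a standard kind; compare \cite[Section 6]{Shi94}. We
prove it because we need it uniformly over all solutions.

\begin{lemma}\label{lem:moment}
For $T\in\N$ and $j\in\Z$, let $H_{T,j}$ be the sum of the supremum norm and
the $\frac18$-H\"older seminorm of $u$ on $[0,T]\times[j,j+1]$. Then, for every
$k\ge2$,
\begin{align*}
\sup_{\P\in\cP}\,\sup_{j\in\Z}\,\E\big[H_{T,j}^k\big]<\infty.
\end{align*}
\end{lemma}

\begin{proof}
Let $u\in\mathbf{U}_\gamma$. For $n\ge2$, put
$\tau_n=\inf\{t:|u(t)|_1\ge n\}$, so that $\tau_n\uparrow\infty$ a.s. Set
$m(t,x)=\|u(t,x)1_{\{t\le\tau_n\}}\|_k^2$, which is at most $n^2\e^{2|x|}$. On
the event $\{t\le\tau_n\}$, we may multiply the integrand in \eqref{eq:mild} by
$1_{\{s\le\tau_n\}}$. The inequalities of Burkholder, Minkowski and Jensen then
give
\begin{align*}
m(t,x)\le2+C_k\int_0^t\!\int_\R p_{t-s}(x-y)^2\,m(s,y)^\gamma\,\d y\,\d s.
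\end{align*}
Fix $x_0\in\R$ and let
$K=\sup_{t\le T,\,x\in\R}\e^{-2|x-x_0|}m(t,x)$, which is finite. Since
$m(s,y)^\gamma\le K^\gamma\e^{2|x-x_0|}\e^{2|x-y|}$ for $s\le T$, we obtain
\begin{align*}
K\le2+C_kK^\gamma\int_0^T\!\int_\R p_s(z)^2\e^{2|z|}\,\d z\,\d s.
\end{align*}
The integral converges, as $p_s^2=(4\pi s)^{-1/2}p_{s/2}$. Because $\gamma<1$,
it follows that $K\le C_{k,T}$. Taking $x=x_0$ and letting $n\to\infty$, we
find that $\|u(t,x_0)\|_k^2\le C_{k,T}$ for all $t\le T$ and $x_0\in\R$.

Set $p_r=0$ for $r\le0$. For $t,t'\le T$ and $x,x'\in\R$, the same three
inequalities now yield
\begin{align*}
\|u(t,x)-u(t',x')\|_k^2
&\le C_{k,T}\int_0^T\!\int_\R[p_{t-s}(x-y)-p_{t'-s}(x'-y)]^2\,\d y\,\d s\\
&\le C_{k,T}\big(|t-t'|^{1/2}+|x-x'|\big),
\end{align*}
where the last step is the usual heat kernel bound \cite[Lemma 6.2]{Shi94}. For
$k>16$, Kolmogorov's continuity theorem \cite[Theorem I.2.1]{RY99} bounds the
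$k$-th moment of the $\frac18$-H\"older seminorm on $[0,T]\times[j,j+1]$ by a
constant $C_{k,T}$. As $u(0)\equiv1$, the seminorm also controls the supremum
norm. Smaller values of $k$ follow by Jensen's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFH20}
Breit, D., Feireisl, E. and Hofmanov\'a, M. (2020).
On the long time behavior of compressible fluid flows excited by random
forcing. arXiv:2012.07476.

\bibitem{CKNP21}
Chen, L., Khoshnevisan, D., Nualart, D. and Pu, F. (2021).
Spatial ergodicity for SPDEs via Poincar\'e-type inequalities.
{\it Electron. J. Probab.} {\bf 26} Paper No. 140.

\bibitem{CKNP23}
Chen, L., Khoshnevisan, D., Nualart, D. and Pu, F. (2023).
Central limit theorems for spatial averages of the stochastic heat equation via
Malliavin-Stein's method.
{\it Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 11} 122--176.

\bibitem{Con90}
Conway, J. B. (1990).
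{\it A Course in Functional Analysis}, 2nd ed. Springer, New York.

\bibitem{GK06}
Garcia, N. L. and Kurtz, T. G. (2006).
Spatial birth and death processes as solutions of stochastic equations.
arXiv:math/0605620.

\bibitem{HZZ22}
Hofmanov\'a, M., Zhu, R. and Zhu, X. (2022).
Non-unique ergodicity for deterministic and stochastic 3D Navier--Stokes and
Euler equations. arXiv:2208.08290.

\bibitem{HS79}
Holley, R. and Stroock, D. W. (1979).
Central limit phenomena of various interacting systems.
{\it Ann. of Math.} {\bf 110} 333--393.

\bibitem{HNV20}
Huang, J., Nualart, D. and Viitasaari, L. (2020).
A central limit theorem for the stochastic heat equation.
{\it Stochastic Process. Appl.} {\bf 130} 7170--7184.

\bibitem{KS88}
Konno, N. and Shiga, T. (1988).
Stochastic partial differential equations for some measure-valued diffusions.
{\it Probab. Theory Related Fields} {\bf 79} 201--225.

\bibitem{LXY26}
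Li, P.-S., Xiong, J. and Yang, X. (2026).
Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older
diffusion coefficient. arXiv:2611.26544.

\bibitem{LM26}
Li, R. and Milesis, D. (2026).
Gaussian fluctuations of measurable observables of stochastic partial
differential equations. arXiv:2612.17288.

\bibitem{LP23}
Li, Z. and Pu, F. (2023).
Gaussian fluctuation for spatial average of super-Brownian motion.
{\it Stoch. Anal. Appl.} {\bf 41} 752--769.

\bibitem{MP92}
Mueller, C. and Perkins, E. A. (1992).
The compact support property for solutions to the heat equation with noise.
{\it Probab. Theory Related Fields} {\bf 93} 325--358.

\bibitem{MuP25}
Mueller, C. and Pu, F. (2025).
Spatial fluctuation for stochastic heat equation with H\"older coefficients.
arXiv:2510.00807.

\bibitem{MP11}
Mytnik, L. and Perkins, E. (2011).
Pathwise uniqueness for stochastic heat equations with H\"older continuous
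coefficients: the white noise case.
{\it Probab. Theory Related Fields} {\bf 149} 1--96.

\bibitem{New80}
Newman, C. M. (1980).
Normal fluctuations and the FKG inequalities.
{\it Comm. Math. Phys.} {\bf 74} 119--128.

\bibitem{Per02}
Perkins, E. (2002).
Dawson--Watanabe superprocesses and measure-valued diffusions.
In {\it Lecture Notes in Math.} {\bf 1781} 125--324. Springer, Berlin.

\bibitem{RY99}
Revuz, D. and Yor, M. (1999).
{\it Continuous Martingales and Brownian Motion}, 3rd ed. Springer, Berlin.

\bibitem{Shi94}
Shiga, T. (1994).
Two contrasting properties of solutions for one-dimensional stochastic partial
differential equations. {\it Canad. J. Math.} {\bf 46} 415--437.

\bibitem{Vol26}
Voln\'y, D. (2026).
On convergence to non normal laws for ergodic random fields. arXiv:2605.31085.

\bibitem{Wal86}
Walsh, J. B. (1986).
An introduction to stochastic partial differential equations.
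In {\it Lecture Notes in Math.} {\bf 1180} 265--439. Springer, Berlin.

\end{thebibliography}
\end{document}
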